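\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\tH}{t_{\mathrm H}}
\newcommand{\tN}{t_{\mathrm N}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\hR}{\widehat R}

\title{Weak admissibility of exponentially twisted cohomology\\ of varieties with good reduction}
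\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove an exponential analogue of the strong divisibility theorem of Fontaine and Messing. For a regular function with good reduction on a smooth variety of dimension at most $p-2$, Dwork's Frobenius is strongly divisible, hence weakly admissible, for the irregular Hodge filtration. The same holds in any dimension in degrees at most $p-3$. Thus the twisted cohomology of any regular function on a smooth quasi-projective variety over a number field comes from a crystalline Galois representation at almost all primes. Weak admissibility was previously known for certain nondegenerate functions on tori, by work of P.~Liu. We also show that the potential may be perturbed by any multiple of $p$, and that weak admissibility can fail for larger perturbations.
\end{abstract}

\tableofcontents

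\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $k$ be a finite field of odd characteristic $p$, let $W$ be its ring of Witt vectors, and let $K_0=W[1/p]$. The cohomology of a smooth proper $W$-scheme has a Frobenius structure and a Hodge filtration. Three statements of increasing strength relate them. The first is Mazur's inequality between the Newton and Hodge polygons \cite{Ma,BO}. The second is Fontaine's \emph{weak admissibility} \cite{Fo}, which imposes such an inequality on every Frobenius-stable subspace. It is equivalent to the existence of an associated crystalline Galois representation \cite{CF}. The third is the \emph{strong divisibility} of the integral cohomology, which holds when the dimension is less than $p$ \cite{FM} (see also \cite{Fa}).

Deligne \cite{De} introduced the irregular Hodge filtration in the hope that it would play the same role for exponential sums. It was constructed in all dimensions by Yu \cite{Yu} and by Esnault, Sabbah and Yu \cite{ESY}. Analogues of Mazur's inequality were proved by Adolphson and Sperber on tori \cite{AS} and by Kramer-Miller on curves \cite{KM}. Liu \cite{Liu} took the next step. He conjectured weak admissibility for the Teichm\"uller lift of a nondegenerate Laurent polynomial, and proved it when the Hodge--Tate length is at most $p-2$. He then asked which other lifts may be used, which notion of good reduction gives weak admissibility on a general variety, and whether Kramer-Miller's theorem can be strengthened in this way. In this article we treat all three questions, by establishing the third statement above for exponential sums.

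\begin{dfn}\label{dfn:good}
A \emph{good model} consists of a smooth projective $W$-scheme $X$ of relative dimension $n$, a relative strict normal crossing divisor $D$, an effective divisor $P$ supported on $D$, and a function $f\in H^0(X,\mathcal O(P))$ such that the section $df$ of $\Omega^1_{X/W}(\log D)(P)$ vanishes at no point of $P$. We put $U=X\setminus D$.
\end{dfn}

The condition holds, for example, if $f$ is a morphism to $\mathbb P^1_W$ whose pole divisor $P$ has multiplicities prime to $p$. It also holds for nondegenerate Laurent polynomials on suitable toric compactifications.

Fix $\pi$ with $\pi^{p-1}=-p$, an integer $m\ge1$ divisible by all the multiplicities of $P$, and $\varpi$ with $\varpi^m=\pi$. Let $K=K_0(\varpi)$, with ring of integers $O$, and extend the Frobenius $\sigma$ of $K_0$ by $\sigma(\varpi)=\varpi$. Put $\epsilon=1/m$ and $\Lambda=\epsilon\mathbb Z$. For $\lambda\in\Lambda$ we write $\pi^\lambda=\varpi^{m\lambda}$. We also write $p^\lambda$ for $\pi^{(p-1)\lambda}$ wherever signs are immaterial. A \emph{potential} is an element
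\[
F\in\pi f+p\pi\,H^0(X_O,\mathcal O(P)).
\]
The basic example is $F=\pi f$. Let $\nabla=d+dF$, and let $\mathcal L_\pi$ be the Dwork $F$-isocrystal. There is a specialization map
\[
\iota_F:H^i_{\mathrm{dR}}(U_K,\nabla)\longrightarrow H^i_{\mathrm{rig}}(U_k/K,f^*\mathcal L_\pi).
\]
Its source carries the irregular Hodge filtration $\Fil^*$, and its target carries the Frobenius $\phi$. When $\iota_F$ is bijective, we denote the resulting filtered $\Phi$-module by $\boldsymbol H^i$.

To define an integral structure, let $\cF^\lambda$ be the complex on $X_O$ with differential $\nabla$ whose term of degree $j$ is
\begin{equation}\label{eq:yu}
\sum_{w\in\Lambda,\ 0\le w\le j-\lambda}\pi^w\,\Omega^j(\log D)(\lfloor wP\rfloor).
\end{equation}
Let $M^i$ be the image of $H^i(\cF^0)$ in $H^i_{\mathrm{dR}}(U_K,\nabla)$. It is \emph{strongly divisible} if
\[
\phi\Big(\sum_{\lambda}p^{-\lambda}(M^i\cap\Fil^\lambda)\Big)=M^i.
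\]
The \emph{Hodge cohomology} is the collection of the groups $H^j(\gr^\lambda)$, where $\gr^\lambda=\cF^\lambda/\cF^{\lambda+\epsilon}$.

\begin{thm}\label{thm:main}
For every good model and every potential, $\iota_F$ is an isomorphism in all degrees. Moreover $\boldsymbol H^i$ is weakly admissible in each of the following cases.
\begin{enumerate}
\item[(a)] $n\le p-2$, or $i\le p-3$.
\item[(b)] The Hodge cohomology is torsion-free, and the Hodge--Tate length of $\boldsymbol H^i$ is at most $p-2$.
\item[(c)] The Hodge cohomology is torsion-free, and the Newton and Hodge polygons of $\boldsymbol H^i$ coincide.
\end{enumerate}
In cases (a) and (b), the lattice $M^i$ is strongly divisible. In case (a), the maps $H^i(\cF^\lambda)\to H^i(\cF^0)$ are split injections for all $\lambda\ge0$.
\end{thm}

The last assertion is an integral form of the degeneration theorem of \cite{ESY}, with no assumption on torsion or on the multiplicities of $P$. Cases (b) and (c) follow from a congruence which holds in every dimension.

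\begin{thm}\label{thm:congruence}
Assume that the Hodge cohomology is torsion-free. Let $(e_\nu)$ be a basis of $M^i$ adapted to the irregular Hodge filtration, with weights $\lambda_\nu$. Then there are elements $\tilde e_\nu\equiv e_\nu\bmod p^{p-2}M^i$ such that the $p^{-\lambda_\nu}\phi(\tilde e_\nu)$ form a basis of $M^i$.
\end{thm}

\begin{cor}\label{cor:main}
The filtered $\Phi$-module $\boldsymbol H^i$ is weakly admissible for all $i$ in the following situations.
\begin{enumerate}
\item $f$ is any regular function on a smooth quasi-projective variety over a number field, and the prime lies outside a finite set.
\item $f$ is a good model of a nonconstant function on a smooth curve over $k$ whose pole orders are prime to $p$. Such a model always exists.
\item $f$ is any lift to $W$, with the same $n$-dimensional Newton polyhedron, of a nondegenerate Laurent polynomial in $n$ variables over $k$, and either the Hodge--Tate length is at most $p-2$ or the Newton and Hodge polygons coincide.
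\end{enumerate}
In each case $\boldsymbol H^i$ comes from a crystalline Galois representation, in the sense of Proposition~\ref{prop:galois}.
\end{cor}

When $P$ is reduced, this is a representation of $\mathrm{Gal}(\overline K_0/K_0)$ with coefficients in $\Qp(\zeta_p)$. Its Hodge--Tate weights are given by the irregular Hodge numbers, and its crystalline Frobenius is Dwork's. Two of the numerical hypotheses above are sharp.

\begin{thm}\label{thm:sharp}
Let $p\ge5$.
\begin{enumerate}
\item For $k$ large enough, there are a nondegenerate polynomial $f$ in two variables with Teichm\"uller coefficients, and a polynomial $F$ over $W[\pi]$ with the same Newton polyhedron, such that $F/\pi\equiv f\bmod p/\pi$ and $\iota_F$ is an isomorphism, but $\boldsymbol H^2$ is not weakly admissible.
\item There is a nondegenerate polynomial $f$ in $p-1$ variables with Teichm\"uller coefficients such that $M^{p-1}$ is not strongly divisible for $F=\pi f$.
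\end{enumerate}
\end{thm}

By the first part, congruence modulo $p$ is the optimal uniform condition on lifts over $W[\pi]$. By the second, the range of strong divisibility is shorter by one than in the classical theory. We do not settle Liu's conjecture in full. It remains open for $p=2$, and when the Hodge--Tate length exceeds $p-2$ and the two polygons differ. Theorem~\ref{thm:sharp} does not contradict it.

Next we describe the proof. On a torus, Liu compares $\exp(\pi f)$ with the Artin--Hasse exponential of Dwork, Adolphson and Sperber, and observes that they agree modulo $p^{p-2}$. We use the same observation locally. The difficulty is that the Artin--Hasse exponential, and the filtration it defines, depend on a lift of Frobenius, and a general variety has none. We therefore construct, without any choice, a complex $\cS^\mu_c$ made from the irregular Hodge filtration modulo $p^c$, and a complex $\cT^\mu_c$ made from $p$-divisibility conditions on forms with two different rates of growth along $P$. The latter uses the operator $\eta_p$ of Berthelot and Ogus \cite[\S8]{BO}. The main step is to show that Frobenius identifies their cohomology for $c\le p-2$, in any dimension. The theorems then follow by d\'evissage and linear algebra. The argument also shows that $\iota_F$ is bijective. A comparison theorem of this kind was proved by Li and Zhang \cite{LZ} by another method, under hypotheses on the ramification of $f$ at infinity.

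Section~\ref{sec:lattice} contains the linear algebra. In Section~\ref{sec:cohomology} we describe both cohomology theories by complexes with growth conditions. In Section~\ref{sec:frobenius} we compare $\cS^\mu_c$ with $\cT^\mu_c$. In Section~\ref{sec:proof} we prove Theorems~\ref{thm:main} and~\ref{thm:congruence}. Section~\ref{sec:examples} contains the examples which prove Corollary~\ref{cor:main} and Theorem~\ref{thm:sharp}, followed by some questions.

\section{Filtered \texorpdfstring{$\Phi$}{Phi}-modules and lattices}\label{sec:lattice}

The purpose of this section is to relate strong divisibility, weak admissibility and Galois representations for fractional weights, and to give a criterion for a filtered complex to degenerate. All filtrations are decreasing and indexed by $\Lambda$. In this section they are finite. We normalize the valuation by $\ord p=1$.

\begin{dfn}[cf.\ {\cite[\S1]{Liu}}]
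A \emph{filtered $\Phi$-module} is a finite-dimensional filtered $K$-vector space $V$ with a bijective $\sigma$-semilinear map $\phi$. Put $\tN(V)=\ord\det\phi$ and $\tH(V)=\sum_\lambda\lambda\dim\gr^\lambda V$. We call $V$ \emph{weakly admissible} if $\tN(V')\ge\tH(V')$ for every $\phi$-stable subspace $V'$ with the induced filtration, with equality for $V'=V$. The \emph{Hodge--Tate length} is the difference between the largest and the smallest $\lambda$ with $\gr^\lambda V\ne0$.
\end{dfn}

An object defined over $K_0(\pi)$, as in \cite{Liu}, is weakly admissible if its extension to $K$ is.

A \emph{filtered lattice} is a finite free $O$-module $M$ filtered by direct summands. It has an \emph{adapted basis} $(e_\nu)$ with \emph{weights} $\lambda_\nu$, meaning that $\Fil^\lambda M$ is spanned by the $e_\nu$ with $\lambda_\nu\ge\lambda$. A lattice in a filtered vector space is given the induced filtration. For any filtered torsion-free module or complex $C$, put
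\[
C^\sharp=\sum_\lambda p^{-\lambda}\Fil^\lambda C\subset C[1/p].
\]
Thus $M^\sharp$ has the basis $(p^{-\lambda_\nu}e_\nu)$, and strong divisibility means that $\phi(M^\sharp)=M$.

\begin{lem}[cf.\ \cite{La}]\label{lem:laffaille}
A filtered $\Phi$-module with a strongly divisible lattice is weakly admissible.
\end{lem}
\begin{proof}
Let $M$ be the lattice, let $V'$ be $\phi$-stable, and put $M'=M\cap V'$. Then $\phi(M'^\sharp)\subset M'$, with equality if $V'=V$. Take determinants.
\end{proof}

Let $K'=K_0(p^{1/m})$, and let $E$ be the field generated over $\Qp(\varpi)$ by all $m$-th roots of $p$. For a filtered $\Phi$-module $V$, put $V_E=V\otimes_{\Qp(\varpi)}E$. Then $K'\otimes_{K_0}V_E$ is the sum of $m$ copies of $V_E$, indexed by those roots. Number them by $j=0,\dots,m-1$, and give the $j$-th copy the $\mathbb Z$-indexed filtration $s\mapsto\Fil^{s-j/m}V_E$.

\begin{prop}\label{prop:galois}
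If $V$ is weakly admissible, then $V_E$ with this filtration is $D_{\mathrm{cris}}$ of a crystalline $E$-linear representation of $\mathrm{Gal}(\overline K/K')$ of dimension $\dim_KV$.
\end{prop}
\begin{proof}
By \cite{CF} we must check weak admissibility in Fontaine's sense. It suffices to test $\phi$-stable $K_0\otimes_{\Qp}E$-submodules \cite[Proposition~3.1.1.5]{BM}. For $\lambda\in\Lambda$ we have $\frac1m\sum_j\lfloor\lambda+j/m\rfloor=\lambda$. So Fontaine's Hodge and Newton numbers of such a submodule are $[K:K_0]$ times its numbers $\tH$ and $\tN$ as a $K$-subspace of $V_E$. Over $K$, the module $V_E$ is a direct sum of copies of $V$, so it is weakly admissible.
\end{proof}

The next two statements adapt a standard argument of Fontaine--Laffaille theory.

\begin{lem}\label{lem:split}
Let $d:A\to B$ be a filtered map of filtered lattices. Suppose that $d$ and $d^\sharp:A^\sharp\to B^\sharp$ have the same elementary divisors. Then $d$ is a filtered direct sum of a zero map and of maps between rank one lattices of equal weight.
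\end{lem}
\begin{proof}
Assume $d\ne0$, and choose adapted bases. If the entry $d_{e'e}$ of $d$ is nonzero, then $\lambda(e')\ge\lambda(e)$, and the corresponding entry of $d^\sharp$ is $p^{\lambda(e')-\lambda(e)}d_{e'e}$. The two matrices have the same minimal valuation. Hence some entry $d_{e'e}$ of minimal valuation has $\lambda(e')=\lambda(e)$. Replace $e'$ by $d(e)/d_{e'e}$. Then replace every other basis vector $e_1$ of $A$ by $e_1-(d_{e'e_1}/d_{e'e})e$. The new bases are adapted, because $d_{e'e_1}\neq0$ implies $\lambda(e_1)\le\lambda(e)$. This splits off the map $Oe\to Oe'$. The complement satisfies the same hypothesis, and we conclude by induction.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $C$ be a bounded filtered complex of $O$-modules whose graded pieces have torsion-free terms and finitely generated cohomology. Suppose that $H^j(C)$ and $H^j(C^\sharp)$ have isomorphic torsion submodules for $j=i,i+1$. Then each map $H^i(\Fil^\lambda C)\to H^i(C)$ is a split injection. If $M$ is the image of $H^i(C)$ in $H^i(C)[1/p]$, then the image of $H^i(C^\sharp)$ is $M^\sharp$.
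\end{prop}
\begin{proof}
Suppose that $\Fil^aC=C$. Then $C^\sharp$ is the cokernel of the injective map $\bigoplus_{\lambda>a}\Fil^\lambda\to\bigoplus_{\lambda\ge a}\Fil^\lambda$ sending $x\in\Fil^\lambda$ to $(x,-p^\epsilon x)\in\Fil^{\lambda-\epsilon}\oplus\Fil^\lambda$. So $\sharp$ takes filtered quasi-isomorphisms to quasi-isomorphisms. Resolving the graded pieces one at a time, we may assume that $C$ is a complex of filtered lattices.

The elementary divisors of $d^{j-1}$ are determined by its rank and the torsion of $H^j$. So Lemma~\ref{lem:split} applies to $d^i$. It shows that $Z=\ker d^i$ is a filtered direct summand of $C^i$, and that $Z^\sharp=\ker(d^i)^\sharp$. The lemma then applies to $d^{i-1}:C^{i-1}\to Z$. It gives an adapted basis $(z_\nu)$ of $Z$ and elements $a_\nu\in O$, possibly zero, such that
\[
H^i(\Fil^\lambda C)=\bigoplus_{\lambda_\nu\ge\lambda}(O/a_\nu)\,z_\nu,\qquad
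H^i(C^\sharp)=\bigoplus_\nu(O/a_\nu)\,p^{-\lambda_\nu}z_\nu .
\]
Both assertions follow.
\end{proof}

\section{Exponentially twisted cohomology}\label{sec:cohomology}

In this section we describe the source and the target of $\iota_F$ by complexes with growth conditions along $P$. Fix a good model. Here $F$ may be any element of $\pi f+\varpi\pi H^0(X_O,\mathcal O(P))$.

We begin with de Rham cohomology. Since $dF$ does not vanish on $P_K$, the pair $(X_K,D_K)$ is a nondegenerate compactification of $(U_K,F)$, and $\cF^\lambda[1/p]$ is Yu's complex. We use two facts in characteristic zero \cite{Yu,ESY,CY}. First, $\cF^0[1/p]$ computes $H^*_{\mathrm{dR}}(U_K,\nabla)$. Second, $H^i(\cF^\lambda)[1/p]$ injects into this space, and its image is the irregular Hodge filtration, which does not depend on the compactification.

Let $\mathfrak X$ be the $p$-adic completion of $X_O$. A \emph{chart} is an affine open $V=\operatorname{Spf}R$ of $\mathfrak X$ with \'etale coordinates $x_1,\dots,x_n$ defined over $W$, some of which may be units, with the following properties. The components of $D$ meeting $V$ are defined by coordinates. If $P$ meets $V$, then some $x_i\partial_if$ generates $\mathcal O(P)$ on $V$. Charts cover $\mathfrak X$, and an affine open of a chart is a chart. We write $\Omega^j$ for the logarithmic $j$-forms on $V$; the $dx_i/x_i$ form a basis of $\Omega^1$. Put $\nabla_i=x_i\partial_i+x_i\partial_iF$.

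For real $w\ge0$ let $R_w=\Gamma(V,\mathcal O(\lfloor wP\rfloor))$, and let $R_w=0$ for $w<0$. Let $\hR$ be the $p$-adic completion of $\bigcup_wR_w$. The following rings are local versions of the spaces of Dwork, Adolphson and Sperber.

\begin{dfn}
For $b>0$, let $L(b)$ be the set of $\xi\in\hR$ which, for every $v\ge0$, are congruent to an element of $R_{v/b}$ modulo elements of valuation $>v$. Put $L=L(\frac1{p-1})$.
\end{dfn}

For $w\in\Lambda_{\ge0}$ the $O$-module $R_w/R_{w-\epsilon}$ is flat and complete, so we can choose a splitting $R_w=R_{w-\epsilon}\oplus S_w$. Every $\xi\in\hR$ is then uniquely a convergent sum $\sum_ws_w$ with $s_w\in S_w$, and
\[
\xi\in L(b)\iff\ord s_w\ge bw\ \text{ for all }w.
\]
Each $L(b)$ is a closed subring of $\hR$. It is stable under the $\nabla_i$ if $b\le\frac1{p-1}$. Inside $\hR[1/p]\Omega^\bullet$, define
\[
\cM^j=L\,\Omega^j,\qquad
\Fil^\lambda\cM^j=\cM^j\cap R_{j-\lambda}\Omega^j,\qquad
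\cN^j=p^{-j}L(\tfrac p{p-1})\,\Omega^j .
\]
Then $\Fil^\lambda\cM$ is the complex of sections of $\cF^\lambda$ on $V$. In terms of the splitting,
\begin{equation}\label{eq:product}
\cM^j=\prod_w\pi^wS_w\Omega^j,\qquad\cN^j=\prod_wp^{w-j}\pi^wS_w\Omega^j,
\end{equation}
where $S_w\Omega^j$ denotes the forms whose coefficients lie in $S_w$.

\begin{lem}\label{lem:acyclic}
Let $\nu\le0$, and let $\cX$ be $\Fil^\nu\cM$ or $\cM\cap p^\nu\cN$. Let $\nabla'$ be an $O$-linear differential on $\cM$ which preserves $\cX$ and is congruent to $\nabla$ modulo $\varpi\cM$. Then $(\cM/\cX,\nabla')$ is acyclic.
\end{lem}
\begin{proof}
If $P$ does not meet $V$, the quotient is zero. Otherwise choose $i$ such that $x_i\partial_if$ generates $R_1$. By \eqref{eq:product}, the quotient is $\varpi$-adically complete and separated. Its $\varpi$-adic graded pieces have the form $(\cM/\Fil^\lambda\cM)\otimes k$ with $\lambda\le0$ and differential $\nabla$. It suffices to show that these are acyclic.

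We have $\bar L:=L/\varpi L=\prod_wG_w$, where $G_w$ is the image of $\pi^wR_w$. Separating the forms which involve $dx_i/x_i$ from the others, we are reduced to showing that
\[
\nabla_i:\bar L/G_{\le a}\longrightarrow\bar L/G_{\le a+1}
\]
is bijective for $a\ge0$. On $\bar L$ we have $\nabla_i=\delta+T$, where $\delta=x_i\partial_i$ preserves each $G_w$, and $T=\delta F\in G_1$. Multiplication by $T$ maps $G_w$ bijectively to $G_{w+1}$ for $w>0$. By triangularity, our map is bijective if the product $\bar L$ is replaced by the direct sum $\bigoplus G_w$.

It remains to see that $\nabla_i$ is bijective on $\prod G_w/\bigoplus G_w$. In characteristic $p$ we have $\delta^p=\delta$, so $\delta^{p-1}T=T$. Jacobson's formula $(\delta+T)^p=\delta^p+\delta^{p-1}T+T^p$ gives $\nabla_i(\nabla_i^{p-1}-1)=T^p$. The right side is bijective on this quotient, and the two factors on the left commute. So $\nabla_i$ is bijective there.
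\end{proof}

Fix a finite ordered cover of $\mathfrak X$ by charts $V_\alpha$. The modules $\cM$, $\Fil^\lambda\cM$ and $\cN$ do not depend on coordinates or splittings. For a complex of presheaves on charts, $R\Gamma$ denotes the total alternating \v Cech complex of this cover, and $H^j$ its cohomology. By formal GAGA and Lemma~\ref{lem:acyclic},
\begin{equation}\label{eq:dR}
H^j(\Fil^\lambda\cM)=H^j(\cF^\lambda),\qquad H^j(\cM)=H^j(\cF^0).
\end{equation}

Finally we turn to rigid cohomology. The complex
\[
\cK=\bigcup_{b>0}L(b)[1/p]\,\Omega^\bullet
\]
is the logarithmic de Rham complex of $\nabla$ with overconvergent singularities along $P$. Multiplication by the overconvergent function $\exp(F-\pi f)$ identifies $\nabla$ with the connection $d+\pi\,df$ of $f^*\mathcal L_\pi$. We use the following case of a theorem of Caro and Tsuzuki \cite[Theorem~1.1.1]{CT}. If a log-isocrystal on $(\mathfrak X,D)$ is overconvergent along $P$ and has exponents zero along the other components of $D$, then its logarithmic de Rham cohomology is the rigid cohomology of its restriction to $U_k$. Hence
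\begin{equation}\label{eq:rig}
H^i(\cK)=H^i_{\mathrm{rig}}(U_k/K,f^*\mathcal L_\pi),
\end{equation}
and $\iota_F$ is induced by the inclusion $\cM[1/p]\subset\cK$.

\section{Frobenius on complexes with growth conditions}\label{sec:frobenius}

This section contains the main step of the proof. From now on $F$ is a potential, and $r=p-2$. Let $\cM'=L(\frac1{p(p-1)})\Omega^\bullet$, and let $\cE=\eta_p\cM'$, that is,
\[
\cE^j=\{\omega\in p^j\cM'^j\mid\nabla\omega\in p^{j+1}\cM'^{j+1}\}.
\]
Note that $p^n\cM\subset\cE$. For $\mu,c\in\Lambda$ with $0<c\le r$, define subcomplexes of $\cK$ by
\begin{align*}
\cS^\mu_c&=p^c\cM+\sum_{\mu-c\le\lambda\le\mu}p^{\mu-\lambda}\Fil^\lambda\cM=p^c\cM+(\cM\cap p^\mu\cN),\\
\cT^\mu_c&=p^c\cE+\cE(\mu),\qquad\text{where }\cE(\mu)=\cE\cap p^\mu\cM .
\end{align*}
The second expression for $\cS^\mu_c$ follows from \eqref{eq:product}.

\begin{thm}\label{thm:cartier}
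The map $\iota_F$ is an isomorphism. The Frobenius of rigid cohomology lifts to mutually compatible $\sigma$-semilinear isomorphisms in the derived category
\begin{align*}
R\Gamma(\cM)&\simeq R\Gamma(\cE),&
R\Gamma(\cS^\mu_c)&\simeq R\Gamma(\cT^\mu_c),\\
R\Gamma(\cM/\cS^\mu_c)&\simeq R\Gamma(\cE/\cT^\mu_c),&
R\Gamma(\cS^\mu_c/p^c\cM)&\simeq R\Gamma(\cT^\mu_c/p^c\cE).
\end{align*}
\end{thm}

The proof is given after Corollary~\ref{cor:local}. We first work on one chart. Let $\varphi$ be the $\sigma$-semilinear lift of Frobenius with $\varphi(x_i)=x_i^p$. Write
\[
\mathrm{AH}(t)=\exp\Big(\sum_{l\ge0}t^{p^l}/p^l\Big)\in\mathbb Z_p[[t]],\qquad
\Theta(t)=\exp(\pi(t^p-t))=\sum_\nu\Theta_\nu t^\nu .
\]
We recall from \cite[\S4]{Dw} that
\begin{equation}\label{eq:dwork}
\Theta(t)=\mathrm{AH}(-\pi t)\exp\Big(\sum_{l\ge2}(\pi t)^{p^l}/p^l\Big),\qquad
\ord\Theta_\nu\ge\nu\,\frac{p-1}{p^2}.
\end{equation}
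The Frobenius structure of $f^*\mathcal L_\pi$ gives the injective chain map $\phi(\omega)=\theta\cdot\varphi^*\omega$ on $\hR[1/p]\Omega^\bullet$, where
\[
\theta=\Theta(f)\cdot\exp\big(\varphi F-F-\pi(f^p-f)\big).
\]
The argument of the last exponential lies in $p\pi R_p$. The logarithm is injective on $1+\pi^2\hR$, so $\theta$ is characterized by
\begin{equation}\label{eq:theta}
\theta\equiv1-\pi f\bmod\pi^2,\qquad\log\theta=\varphi F-F .
\end{equation}
The next lemma extends to charts the estimate which underlies \cite[\S4]{Liu}.

\begin{lem}\label{lem:gauge}
There is $h\in1+pL$ such that $h^{\pm1}\in L(\frac p{p-1})+p^rL$ and $\theta\varphi(h)\in L^\times$.
\end{lem}
\begin{proof}
Let $\gamma\in\Qp(\pi)$ be the zero of $\sum_lt^{p^l}/p^l$ with $\gamma\equiv\pi\bmod\pi^2$ \cite[Lemma~4.1]{Dw}. Its equation gives $(\gamma/\pi)^{p-1}\equiv1\bmod p$, so $\gamma\equiv\pi\bmod p\pi$. Put
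\[
\gamma_l=\sum_{j=0}^l\frac{\gamma^{p^j}}{p^j}=-\sum_{j>l}\frac{\gamma^{p^j}}{p^j},\qquad
\widetilde F=\sum_{l\ge0}\gamma_l\,\varphi^l(f),\qquad h=\exp(\widetilde F-F).
\]
We have $\ord\gamma_l\ge\frac{p^{l+1}}{p-1}-l-1$ and $\varphi^l(f)\in R_{p^l}$. So $\gamma_l\varphi^l(f)\in p^{p^l-l-1}L\subset p^rL$ for $l\ge1$. The remaining term $y=\gamma f-F$ lies in $p\pi R_1$. Thus $y^j/j!$ lies in $L(\frac p{p-1})$ for $j<p$, and in $p^{p-1}L$ for $j\ge p$. This proves the assertions about $h^{\pm1}$.

Since $f$ and $\varphi$ are defined over $W$, Dwork's lemma on ghost components gives $f_0=f,f_1,\ldots\in\hR$ with $\varphi^l(f)=\sum_{j\le l}p^jf_j^{p^{l-j}}$. As $\hR/R_w$ is torsion-free, induction shows that $f_j\in R_{p^j}$. Now
\[
\widetilde F-\varphi\widetilde F=\sum_l\frac{\gamma^{p^l}}{p^l}\varphi^l(f)=\sum_j\log\mathrm{AH}(\gamma^{p^j}f_j).
\]
Hence $\theta\varphi(h)$ and $h\prod_j\mathrm{AH}(\gamma^{p^j}f_j)^{-1}$ have the same logarithm. Both are congruent to $1-\pi f$ modulo $\pi^2$, so they are equal. The latter is a unit of $L$, because $\gamma^{p^j}f_j\in L$ and $L$ is closed in $\hR$.
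\end{proof}

\begin{prop}\label{prop:local}
Consider the subcomplexes $\cX$ of $\hR[1/p]\Omega^\bullet$ obtained from $\cE$ and the $L(b)\Omega^\bullet$ with $b\le\frac1{p-1}$ by scalar multiples, finite sums and finite intersections. For each of them, $\phi:\phi^{-1}(\cX)\to\cX$ is a quasi-isomorphism. On these subcomplexes $\phi^{-1}$ commutes with sums and intersections, and
\[
\phi^{-1}(L(b)\Omega^j)=p^{-j}h\,L(pb)\,\Omega^j .
\]
\end{prop}
\begin{proof}
The ring $R$ is free over $\varphi(R)$ on the monomials $x^\rho$ with $\rho\in\{0,\dots,p-1\}^n$, and likewise for $\hR$. Since $R_w$ is generated by a monomial, the projections onto the summands $x^\rho\varphi(\hR)$ preserve it. The projection with $\rho=0$ maps $R_w$ onto $\varphi(R_{w/p})$. So the projections preserve $L(b)$, and its summand with $\rho=0$ is $\varphi(L(pb))$.

Multiply by the unit $\theta\varphi(h)$ of $L\subset L(b)$. We find that the decomposition
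\[
\hR=\bigoplus_\rho\theta x^\rho\varphi(\hR)
\]
induces a decomposition of $L(b)$, whose summand with $\rho=0$ is $\theta\varphi(hL(pb))$. As $\varphi^*(dx_i/x_i)=p\,dx_i/x_i$, this proves the formula for $\phi^{-1}$.

By \eqref{eq:theta},
\[
\nabla_i\big(\theta x^\rho\varphi(\xi)\big)=\theta x^\rho\varphi(\rho_i\xi+p\nabla_i\xi).
\]
So we have a decomposition of complexes. After inverting $p$, the projection $\mathsf e$ onto the summand with $\rho=0$ has the same image as $\phi$. If $\rho\ne0$, choose $i$ with $\rho_i\ne0$. On that summand, $\nabla_i$ has the inverse $\rho_i^{-1}\sum_{s\ge0}(1-\nabla_i/\rho_i)^s$, which preserves the closed submodules $L(b)$. Let $\mathsf H$ be this inverse followed by contraction with $x_i\partial_i$, and let $\mathsf H=0$ for $\rho=0$. Then $1-\mathsf e=\nabla\mathsf H+\mathsf H\nabla$.

The operators $\mathsf e$ and $\mathsf H$ preserve each $L(b)\Omega^\bullet$. They also preserve $\cE$, since $\mathsf e$ is a chain map and $\mathsf H(\cE^j)\subset p^j\cM'^{j-1}\subset\cE^{j-1}$. Hence they preserve every $\cX$. So $\cX$ is homotopy equivalent to its subcomplex $\mathsf e\cX=\phi(\phi^{-1}\cX)$. This equality also shows that $\phi^{-1}$ commutes with sums.
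\end{proof}

\begin{cor}\label{cor:local}
On every chart, the following hold.
\begin{enumerate}
\item The map $\phi$ induces quasi-isomorphisms $\cM\to\cE$ and $\cS^\mu_c\to\cT^\mu_c$.
\item The complex $\cE/\cE(\nu)$ is acyclic for $\nu\le0$.
\item The inclusion $\cM[1/p]\to\cK$ is a quasi-isomorphism.
\end{enumerate}
\end{cor}
\begin{proof}
Proposition~\ref{prop:local} gives $\phi^{-1}(\cM)=h\cN$. Since $h\in L^\times$, it also gives $\phi^{-1}(p^j\cM'^j)=\cM^j$, so $\phi^{-1}(\cE)=\cM$. Therefore $\phi^{-1}(\cT^\mu_c)=h\cS^\mu_c$. The module $\cS^\mu_c$ is stable under $L(\frac p{p-1})$, and also under $p^rL$ because $c\le r$. Thus $h\cS^\mu_c=\cS^\mu_c$, which proves (1).

Similarly, $\cE/\cE(\nu)$ is quasi-isomorphic to $\cM/h(\cM\cap p^\nu\cN)$. This is acyclic by Lemma~\ref{lem:acyclic} with $\nabla'=h^{-1}\nabla h$, which proves (2).

For (3), put $\cK_{-1}=h\cN[1/p]$ and $\cK_s=L(\frac1{p^s(p-1)})[1/p]\Omega^\bullet$ for $s\ge0$. We have just seen that $\cK_0/\cK_{-1}$ is acyclic. By Proposition~\ref{prop:local}, $\phi$ induces quasi-isomorphisms $\cK_s/\cK_{s-1}\to\cK_{s+1}/\cK_s$. So all these quotients are acyclic, and $\cK$ is the union of the $\cK_s$.
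\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cartier}]
The first assertion follows from Corollary~\ref{cor:local}(3), \eqref{eq:dR} and \eqref{eq:rig}. It remains to glue the maps $\phi_\alpha=\theta_\alpha\varphi_\alpha^*$ attached to the charts $V_\alpha$.

\emph{Step 1: a resolution.} Let $\mathfrak X^{(q)}$ be the logarithmic product of $q+1$ copies of $(\mathfrak X,D)$, with projections $\mathrm{pr}_0,\dots,\mathrm{pr}_q$. It is smooth, and all projections pull back each component of $D$ to the same divisor. Over a chart, the functions
\[
\tau_{a,i}=\mathrm{pr}_a^*x_i/\mathrm{pr}_0^*x_i-1\qquad(1\le a\le q,\ 1\le i\le n)
\]
are coordinates relative to $\mathrm{pr}_0$ near the diagonal, and generate its ideal $J$. Let $\cM_q$ be the complex of formal series
\[
\sum_{\kappa,B}\omega_{\kappa,B}\,\tau^{[\kappa]}\,d\tau_B,\qquad\omega_{\kappa,B}\in\cM,
\]
with differential $d+d(\mathrm{pr}_0^*F)$. Here $\tau^{[\kappa]}=\tau^\kappa/\kappa!$, the $d\tau_B$ are the exterior monomials in the $d\tau_{a,i}$, and the coefficients are pulled back by $\mathrm{pr}_0$. Define $\Fil^\lambda\cM_q$ by the conditions $\omega_{\kappa,B}\in\Fil^{\lambda-|\kappa|-|B|}\cM$.

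In degree $l$, the module $\cM_q$ is topologically spanned by the products of $\pi^wR_wJ^{[s]}$ with the logarithmic $l$-forms on $\mathfrak X^{(q)}$. The submodule $\Fil^\lambda\cM_q$ is spanned by those with $s+l-w\ge\lambda$. So these modules depend neither on the coordinates nor on the choice of projection. We have $\mathrm{pr}_a^*F-\mathrm{pr}_0^*F\in\pi R_1J$, so its exponential lies in $\Fil^0\cM_q$.

To an increasing injection $\{0,\dots,q'\}\to\{0,\dots,q\}$ with $0\mapsto a$, attach the pullback followed by multiplication by $\exp(\mathrm{pr}_a^*F-\mathrm{pr}_0^*F)$. These are filtered chain maps $\cM_{q'}\to\cM_q$, compatible with composition. Thus we can form the total complex $\check C(\cM_\bullet)$ of $\prod_I\cM_q(V_I)$, where $I=(\alpha_0<\dots<\alpha_q)$ and $V_I=\bigcap_aV_{\alpha_a}$. Define $\cS^\mu_{c,q}\subset\cM_q$ by the first formula for $\cS^\mu_c$.

For $N>0$, the complex spanned over $O$ by the $\tau^{[\kappa]}d\tau_B$ with $|\kappa|+|B|=N$ is contractible. So $\mathrm{pr}_0^*:\cM\to\cM_q$ and the restriction to $\tau=0$ are inverse filtered homotopy equivalences. The restriction therefore gives quasi-isomorphisms
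\[
\check C(\cM_\bullet)\to R\Gamma(\cM),\qquad\check C(\cS^\mu_{c,\bullet})\to R\Gamma(\cS^\mu_c).
\]

\emph{Step 2: the Frobenius map.} The lifts $\varphi_{\alpha_0},\dots,\varphi_{\alpha_q}$ define a morphism $\varphi_I:V_I\to\mathfrak X^{(q)}$. Use the coordinates of $V_{\alpha_0}$. The functions $t_{a,i}=\varphi_I^*\tau_{a,i}$ lie in $pR$. Put $\phi_I=\theta_{\alpha_0}\varphi_I^*$, so that
\begin{equation}\label{eq:glue}
\phi_I(\omega\,\tau^{[\kappa]}d\tau_B)=\phi_{\alpha_0}(\omega)\,t^{[\kappa]}dt_B .
\end{equation}
The complex $\cE$ is closed. It is stable under multiplication by $pR$ and by the closed forms $dt_{a,i}\in p\Omega^1$. Also $t^{[\kappa]}\in pR$ for $\kappa\ne0$, and $t^{[\kappa]}\to0$ since $p$ is odd. So $\phi_I$ is a chain map $\cM_q\to\cE$. By \eqref{eq:theta} we have $\theta_{\alpha_a}=\theta_{\alpha_0}\exp(\varphi_{\alpha_a}F-\varphi_{\alpha_0}F)$. Hence the $\phi_I$ define a chain map $\check C(\cM_\bullet)\to R\Gamma(\cE)$.

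This map induces the Frobenius of rigid cohomology. Indeed, the latter is obtained by applying the same formulas to overconvergent forms on the tubes $\{|\tau|<1\}$ of the diagonals (see \cite{LS}). Both constructions map compatibly to the one on the polydiscs $\{|\tau|<|\pi|\}$. Our series converge on these polydiscs, and they contain the images of the $\varphi_I$. For either radius, restriction to $\tau=0$ is a quasi-isomorphism by the Poincar\'e lemma.

\emph{Step 3: divisibility.} We claim that $\phi_I(\Fil^\lambda\cM_q)\subset\cT^\lambda_c$. Consider \eqref{eq:glue} with $\omega\in\Fil^\nu\cM$, where $\nu=\lambda-|\kappa|-|B|$. As $\Fil^\nu\cM\subset\cS^\nu_c$, we have $\phi_{\alpha_0}(\omega)\in\cT^\nu_c$. If $|\kappa|<p$, then $t^{[\kappa]}dt_B$ is divisible by $p^{|\kappa|+|B|}$, and multiplication by it preserves $\cE$. So it takes $\cT^\nu_c$ into $\cT^\lambda_c$. If $|\kappa|\ge p$, then
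\[
\ord\frac{p^{|\kappa|}}{\kappa!}\ge|\kappa|-\frac{|\kappa|-1}{p-1}\ge p-1 .
\]
Thus $t^{[\kappa]}\in p^r\cdot pR$, and the sum of all these terms lies in $p^r\cE\subset\cT^\lambda_c$. This proves the claim.

It follows that $\phi_I(\cS^\mu_{c,q})\subset\cT^\mu_c$. Since $\phi_I\circ\mathrm{pr}_0^*=\phi_{\alpha_0}$, Corollary~\ref{cor:local}(1) shows that $\phi_I$ gives quasi-isomorphisms $\cM_q\to\cE$ and $\cS^\mu_{c,q}\to\cT^\mu_c$ on each $V_I$. Taking total complexes gives the first two isomorphisms of the theorem. They are restrictions of a single pair of chain maps, so they also give the other two, compatibly.
\end{proof}

\section{Weak admissibility}\label{sec:proof}

We now deduce the main theorems from Theorem~\ref{thm:cartier}. We first prove a more general form of Theorem~\ref{thm:main}(a), and then Theorem~\ref{thm:congruence}. Let
\[
\mathfrak W^j=\{\lambda\in\Lambda_{\ge0}\mid H^j(\gr^\lambda\otimes k)\ne0\}
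\]
be the set of Hodge--Tate weights of the special fiber in degree $j$.

\begin{thm}\label{thm:interval}
Suppose that $\mathfrak W^{i-1}\cup\mathfrak W^i\cup\mathfrak W^{i+1}$ lies in an interval of length $p-2$. Then $M^i$ is strongly divisible, and the maps $H^i(\cF^\lambda)\to H^i(\cF^0)$ for $\lambda\ge0$ are split injections.
\end{thm}
\begin{proof}
Choose the interval to be $[a,b]$ with $a,b\in\Lambda$ and $b-a=r$. Call a complex \emph{negligible} if its groups $H^{i-1}$, $H^i$ and $H^{i+1}$ vanish. Negligible complexes are stable under extensions. An inclusion with negligible quotient induces isomorphisms on $H^i$ and $H^{i+1}$.

We have $\cS^\nu_\epsilon=p^\epsilon\cM+\Fil^\nu\cM$. By the hypothesis and Lemma~\ref{lem:acyclic}, $\cM/\cS^\nu_\epsilon$ is negligible for $\nu\le a$, and $\cS^\nu_\epsilon/p^\epsilon\cM$ is negligible for $\nu>b$. By Theorem~\ref{thm:cartier}, the same holds for $\cE/\cT^\nu_\epsilon$ and $\cT^\nu_\epsilon/p^\epsilon\cE$ respectively. Since $p^c\cE\cap\cE(\nu)=p^c\cE(\nu-c)$, we have
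\begin{equation}\label{eq:quotients}
\cT^\nu_c/\cE(\nu)\cong\cE/\cE(\nu-c),\qquad
\cT^\nu_c/p^c\cE\cong\cE(\nu)/p^c\cE(\nu-c).
\end{equation}

By the first isomorphism, $\cE/\cE(\nu)$ is an extension of $\cE/\cT^\nu_\epsilon$ by $\cE/\cE(\nu-\epsilon)$. Induction on $\nu$, starting from Corollary~\ref{cor:local}(2), shows that $\cE/\cE(\nu)$ is negligible for $\nu\le a$. In particular $\cT^b_r/\cE(b)\cong\cE/\cE(a)$ is negligible.

By the second isomorphism, the successive quotients in the chain
\[
p^{-b}\cE(b)\subset p^{-b-\epsilon}\cE(b+\epsilon)\subset\cdots
\]
are negligible. This chain reaches $\cM$, because $p^n\cM\subset\cE$. Hence for $j=i,i+1$ we obtain isomorphisms
\begin{equation}\label{eq:chain}
H^j(p^{-b}\cS^b_r)\xrightarrow{\ \phi\ }H^j(p^{-b}\cT^b_r)\longleftarrow H^j(p^{-b}\cE(b))\longrightarrow H^j(\cM).
\end{equation}
The last two are induced by inclusions inside $\cK$.

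Filter $C=R\Gamma(\cM)$ by taking $C$ for $\lambda\le a$, the subcomplex $R\Gamma(\Fil^\lambda\cM)$ for $a<\lambda\le b$, and $0$ for $\lambda>b$. Then $C^\sharp=R\Gamma(p^{-b}\cS^b_r)$. This truncation does not change the groups $H^i(\Fil^\lambda)$. Indeed, the complexes $\cM/\Fil^\lambda\cM$ for $\lambda\le a$ and $\Fil^\lambda\cM$ for $\lambda>b$ are torsion-free, have finitely generated cohomology, and are negligible modulo $\varpi$. So they are negligible by Nakayama's lemma.

By \eqref{eq:chain}, Proposition~\ref{prop:criterion} applies to $C$. It gives the split injections, and shows that the image of $H^i(C^\sharp)$ is $(M^i)^\sharp$. Now \eqref{eq:chain} with $j=i$ says that $\phi((M^i)^\sharp)=M^i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:congruence}]
The connecting maps $H^j(\gr^\lambda)\to H^{j+1}(\cF^{\lambda+\epsilon})$ vanish after inverting $p$. By descending induction on $\lambda$, their targets are torsion-free and they vanish. So $H^j(\cM)=M^j$ and $H^j(\cF^\lambda)=\Fil^\lambda M^j$. Choosing cocycles which represent adapted bases, we get a filtered quasi-isomorphism $\bigoplus_jM^j[-j]\to R\Gamma(\cM)$. Therefore
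\[
H^j(\cS^\mu_c/p^c\cM)=S^\mu_c/p^cM^j,\qquad
S^\mu_c:=p^cM^j+\sum_{\lambda\le\mu}p^{\mu-\lambda}\Fil^\lambda M^j .
\]

Identify $H^j(\cE)$ with $M^j$ by Theorem~\ref{thm:cartier}, and put $N^\mu=H^j(\cE(\mu))$. We claim that $N^\mu\to M^j$ is injective for all $j$ and $\mu$. It is bijective for $\mu\le0$ by Corollary~\ref{cor:local}(2). Suppose that the claim holds for $\mu-c$. Then $p^c:\cE(\mu-c)\to\cE(\mu)$ is injective on cohomology in all degrees. So \eqref{eq:quotients} and Theorem~\ref{thm:cartier} give an exact sequence
\begin{equation}\label{eq:nygaard}
0\longrightarrow N^{\mu-c}\xrightarrow{\ p^c\ }N^\mu\longrightarrow S^\mu_c/p^cM^j\longrightarrow0 .
\end{equation}
It maps to $0\to M^j\to M^j\to M^j/p^cM^j\to0$, injectively on the outer terms. This proves the claim by induction, and proves \eqref{eq:nygaard} for all $\mu$ and $c$.

Now take $j=i$. By \eqref{eq:nygaard} with $c=r$, there are $\tilde e_\nu\in N^{\lambda_\nu}$ with $\tilde e_\nu\equiv e_\nu\bmod p^rM^i$. They form a basis of $M^i$. The elements $p^{\max(\mu-\lambda_\nu,0)}\tilde e_\nu$ lie in $N^\mu$. By induction on $\mu$, using \eqref{eq:nygaard} with $c=\epsilon$, they span it. Finally $\cE(n)=p^n\cM$, which means that $\phi(N^n)=p^nM^i$. As all $\lambda_\nu\le n$, the $p^{-\lambda_\nu}\phi(\tilde e_\nu)$ form a basis of $M^i$.
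\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $\iota_F$ is bijective by Theorem~\ref{thm:cartier}.

(a) The complex $\gr^\lambda$ lives in degrees between $\lambda$ and $n$, so $\mathfrak W^j\subset[0,\min(j,n)]$. Apply Theorem~\ref{thm:interval} and Lemma~\ref{lem:laffaille}.

(b) Take $e_\nu$ and $\tilde e_\nu$ as in Theorem~\ref{thm:congruence}, and let $a=\min_\nu\lambda_\nu$. Then $p^{-\lambda_\nu}(\tilde e_\nu-e_\nu)\in p^{-a}M^i$. The lattices spanned by the $p^{-\lambda_\nu}e_\nu$ and by the $p^{-\lambda_\nu}\tilde e_\nu$ both contain $p^{-a}M^i$, so they are equal. Thus $M^i$ is strongly divisible.

(c) Fix $\lambda$, and let $H_{\le\lambda}\subset\boldsymbol H^i$ be the part of slopes $\le\lambda$. Its dimension $s$ is the number of $\nu$ with $\lambda_\nu\le\lambda$. Let $v$ generate $\bigwedge^s(M^i\cap H_{\le\lambda})$. The valuation of $\phi(v)$ in $\bigwedge^sM^i$ is $\sum_{\lambda_\nu\le\lambda}\lambda_\nu$. Any other $s$ indices have a larger sum of weights. So, by Theorem~\ref{thm:congruence}, the coefficient of $\bigwedge_{\lambda_\nu\le\lambda}\tilde e_\nu$ in $v$ is a unit. The same is then true for the basis $(e_\nu)$, and hence $H_{\le\lambda}\cap\Fil^{>\lambda}=0$. For a $\phi$-stable subspace $V'$ it follows that
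\[
\dim(V'\cap\Fil^{>\lambda})\le\dim V'/(V'\cap H_{\le\lambda}).
\]
Integrating over $\lambda\ge0$ gives $\tH(V')\le\tN(V')$. Equality for $V'=\boldsymbol H^i$ holds by assumption.
\end{proof}

\section{Examples and questions}\label{sec:examples}

The first three examples, together with Proposition~\ref{prop:galois}, prove Corollary~\ref{cor:main}. The last two prove Theorem~\ref{thm:sharp}.

\begin{eg}
Let $f$ be a regular function on a smooth quasi-projective variety $U$ over a number field. By resolution of singularities, $f$ extends to a morphism to $\mathbb P^1$ on a smooth projective compactification with strict normal crossing boundary. Spread this out over a ring of $S$-integers. Discard the ramified primes, those with $p<n+2$, and those dividing a multiplicity of $P$. At each remaining prime we get a good model, and Theorem~\ref{thm:main}(a) applies.
\end{eg}

\begin{eg}
Let $X_k$ be a smooth projective connected curve, and let $D_k$ be a reduced divisor. Let $\bar f$ be a nonconstant regular function on the complement, whose pole divisor $P$ has multiplicities prime to $p$. Suppose that $(X,D,f)$ has been lifted modulo $p^s$, and choose a lift of $(X,D)$ modulo $p^{s+1}$. The obstruction to lifting $f$ lies in $H^1(X_k,\mathcal O(P))$. Changing the lift by a class in $H^1(X_k,T(-\log D))$ changes the obstruction by its image under
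\[
d\bar f:T(-\log D)\longrightarrow\mathcal O(P).
\]
This is a nonzero map of line bundles, so it is surjective on $H^1$. Hence there is a formal lift, which is algebraic by Grothendieck's existence theorem. It is a good model, and Theorem~\ref{thm:main}(a) applies for every odd $p$.
\end{eg}

\begin{eg}\label{eg:torus}
Let $f$ be a Laurent polynomial over $W$ with $n$-dimensional Newton polyhedron $\Delta\ni0$. Suppose that its reduction is nondegenerate, with the same polyhedron. Let $X$ be a smooth projective toric scheme whose fan refines the normal fan of $\Delta$. Let $D$ be its boundary, and let $P$ be the divisor defined by $\Delta$. The orbits contained in $P$ are those lying over the faces which do not contain $0$. So nondegeneracy says that $df$ does not vanish on $P_k$. By properness, we have a good model.

The module $H^0(\mathcal O(\lfloor wP\rfloor))$ is spanned by the monomials $x^u$ with $u\in w\Delta$. The higher cohomology vanishes by Demazure's theorem \cite[Theorem~9.3.5]{CLS}, whose proof works over any base. So $\bigoplus_\lambda R\Gamma(\gr^\lambda\otimes k)$ is the Koszul complex of the $x_i\partial_if$ on the graded ring of the Newton filtration. Its cohomology lies in degree $n$ \cite[\S2]{AS}. Hence the Hodge cohomology is torsion-free and lies in degree $n$, and cases (b) and (c) of Theorem~\ref{thm:main} apply. For the Teichm\"uller lift and $F=\pi f$, case (b) is Liu's theorem; his normalization differs from ours by a Tate twist.

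Put $w(u)=\min\{w\ge0\mid u\in w\Delta\}$ and $\omega=\bigwedge_idx_i/x_i$. For $f=\sum_ix_i^d$ with $p\nmid d$ and $F=\pi f$, we find that the classes
\begin{equation}\label{eq:basis}
\pi^{w(u)}x^u\omega\qquad(0\le u_i<d)
\end{equation}
form an adapted basis of $M^n$, with weights $n-w(u)$. Other monomials reduce to these by the relations $\pi x_i^dx^u\omega=-(u_i/d)x^u\omega$. The cohomology is graded by $u\in(\mathbb Z/d)^n$, and $\phi$ multiplies the degree by $p$. By Theorem~\ref{thm:main} for $n=1$ and by taking products, $\phi$ sends the basis vector of degree $u$ to a unit times $p^{n-w(u)}$ times that of degree $pu$.
\end{eg}

\begin{eg}
Let $p\ge5$, $N=p-1$ and $d=N^2$. Put
\[
f=x^d+y^d,\qquad g=x^Ny^{d-N},\qquad F_c=\pi(f+cg).
\]
We find $c\in W[\pi]$ of valuation $\frac{p-2}{p-1}$ for which weak admissibility fails.

Consider first $c=0$, and put
\[
e_0=xy^{N-1}\omega,\qquad e_j=\pi x^{1+jN}y^{d+N-1-jN}\omega\quad(1\le j<N).
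\]
The $\pi^{1/N}e_j$ belong to the basis \eqref{eq:basis}. Their weights are $\lambda_0=2-\frac1N$ and $\lambda_j=1-\frac1N$ for $j\ne0$, so $\sum_j\lambda_j=N$. Multiplication by $p=N+1$ permutes their degrees cyclically. Thus $\phi(e_j)=a_je_{j+1}$ for $j\in\mathbb Z/N$, with $a_j\in\Qp(\pi)$ and $\ord a_j=\lambda_j$. Let $V$ be the span of the $e_j$ over $K_0(\pi)$.

Write $\prod_ja_j=\zeta\alpha^N$, with $\zeta^{p-1}=1$, $\alpha\in\Qp(\pi)$ and $\ord\alpha=1$. Enlarge $k$ so that $\sigma^N(z)=\zeta z$ has a solution $z\in W^\times$. Then there is a nonzero linear form $\ell$ on $V$ with $\ell\circ\phi=\alpha\,\sigma\circ\ell$. We have $\ord\ell(e_{j+1})=\ord\ell(e_j)+1-\lambda_j$. After scaling by a power of $\pi$,
\[
\ord\ell(e_j)=\frac{j-1}N\quad(1\le j<N),\qquad\ord\ell(e_0)=\frac{N-1}N .
\]

Let $c=\pi^{p-2}c'$ with $c'\in W[\pi]$. Then $\exp(c\pi g)\in1+cL$, and multiplication by it is an isomorphism $(\cM,d+dF_c)\to(\cM,d+dF_0)$. By \eqref{eq:dR}, the map $\iota_{F_c}$ is an isomorphism. Under it, the class $e_j'=\exp(c\pi g)e_j$ lies in the step $\Fil^{\lambda_j}$ of the filtration attached to $F_c$. Each $(\pi g)^\nu e_j$ lies in the $W[\pi]$-span of $e_0,\dots,e_{N-1}$. So $e'_j\equiv e_j$ modulo $\pi$, and the $e_j'$ form a basis of $V$. Since $\pi ge_0=e_1$, we have
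\[
\ell(e_0')=\ell(e_0)+c\,\ell(e_1)+\sum_{\nu\ge2}\frac{c^\nu}{\nu!}\,\ell((\pi g)^\nu e_0).
\]
Here $\ord(c^{\nu-1}/\nu!)\ge(\nu-1)\frac{p-3}{p-1}$. So $\ell(e_0')/\pi^{p-2}$ is a convergent power series in $c'$, whose reduction modulo $\pi$ is linear with both coefficients nonzero. By Hensel's lemma it has a unit zero $c'$.

For this $c$, the $\phi$-stable subspace $V'=\ker\ell$ contains $e_0'$. Therefore
\[
\tH(V')\ge\Big(2-\frac1N\Big)+(N-2)\Big(1-\frac1N\Big)=N-1+\frac1N>N-1=\tN(V').
\]
This proves Theorem~\ref{thm:sharp}(1).
\end{eg}

\begin{eg}
Let $p\ge5$, $n=p-1$ and $d=p^2+2$. Put
\[
f_0=\sum_{i=1}^nx_i^d,\qquad g=x_1\cdots x_n,\qquad f=f_0+g^p-g .
\]
As $pn<d$, the polynomial $f$ is nondegenerate and has the same Newton polyhedron as $f_0$. The monomial $g^\nu$ has $w=\nu n/d$, and $\ord\pi^{\nu n/d}=\nu/d$. By \eqref{eq:dwork}, $\Theta(g)$ and its inverse $\Theta(-g)$ lie in $L$. So multiplication by $\Theta(g)$ identifies the lattice $M^n$ of $\pi f$ with that of $\pi f_0$. It commutes with Frobenius, because for the lift $x_i\mapsto x_i^p$ the two factors $\theta$ differ by $\Theta(g^p)/\Theta(g)$.

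The class $e=\pi^{n/d}g\,\omega$ lies in $\Fil^{n-n/d}M^n$ for $f$. Expand $\Theta(g)e$ in the basis \eqref{eq:basis} for $f_0$, and let $A$ be the coefficient of the vector with $x^u=g^{1+p^2}$. If $M^n$ were strongly divisible for $f$, then $\phi(\Theta(g)e)$ would be divisible by $p^{n-n/d}$. By the description of $\phi$ in Example~\ref{eg:torus}, this would force
\begin{equation}\label{eq:forced}
\ord A\ge\frac{p^2n}d=p-1-\frac{2(p-1)}d .
\end{equation}

The terms $\Theta_\nu g^\nu$ which contribute to $A$ are those with $\nu\equiv p^2\bmod d$. For $\nu>p^2$ we have $\nu>2p^2$, so the contribution has valuation at least $\nu(\frac{p-1}{p^2}-\frac1d)>2p-4$. By \eqref{eq:dwork}, $\ord\Theta_{p^2}=\frac{p^2}{p-1}-2$. So the term $\nu=p^2$ dominates, and
\[
\ord A=\frac{p^2}{p-1}-2-\frac{p^2}d=p-2+\frac1{p-1}+\frac2d .
\]
This contradicts \eqref{eq:forced}, because $\frac1{p-1}+\frac{2p}d<1$ for $p\ge5$. This proves Theorem~\ref{thm:sharp}(2).
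\end{eg}

We end with three questions. First, is $\boldsymbol H^i$ weakly admissible for every good model and every potential? This would contain Liu's conjecture for odd $p$. By the last example, it cannot follow from strong divisibility of the natural lattice.

Second, suppose that the model is defined only over a ramified extension of $W$. By Theorem~\ref{thm:sharp}(1), the filtration at a single embedding of the base need not be weakly admissible. Does weak admissibility hold if the Hodge numbers are averaged over all embeddings, as in Fontaine's theory with coefficients?

Third, the Galois representations in Corollary~\ref{cor:main} are produced by linear algebra. It would be interesting to realize them in the \'etale cohomology of Artin--Schreier coverings, and so to obtain a crystalline comparison theorem for exponential sums.

\end{document}
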